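\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rmk}{Remark}
\newtheorem{add}{Addendum}
\newtheorem*{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\MET}{MET^{\leq 0}}
\title{\Large\bf On the topology of the space of complete nonpositively curved metrics with no conditions at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-1.2cm}
\begin{abstract}
On a closed or open manifold of dimension at least six with relatively hyperbolic fundamental group, the space of all complete nonpositively curved metrics is either empty or has infinitely many path components, and many of its homotopy groups are infinitely generated. Nothing is assumed about the volume, the pinching or the ends of the metrics.
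\end{abstract}

\section{Introduction}
Let $M$ be the interior of a compact connected smooth $n$-manifold $\overline M$, whose boundary may be empty. Write $\MET(M)$ for the set of all complete Riemannian metrics on $M$ with nonpositive sectional curvature, with the compact-open $C^\infty$-topology. Along a path in this space the volume may become infinite, cusps may open up, and the quasi-isometry type of the universal cover may change.

Our hypothesis concerns only the topology of $M$.

\begin{defin}
We call $M$ \emph{relatively hyperbolic} if
\begin{itemize}
\item $\pi_1M$ is not virtually cyclic and is hyperbolic relative to a finite, possibly empty, family $\mathcal P$ of infinite, finitely generated, proper subgroups, and
\item for each component $N$ of $\partial\overline M$, the image of $\pi_1N$ in $\pi_1M$ is conjugate into a member of $\mathcal P$.
\end{itemize}
\end{defin}

Complete manifolds of finite volume and pinched negative curvature are examples \cite{Bow}. So are closed aspherical manifolds with word hyperbolic fundamental group, and closed non-flat nonpositively curved manifolds with isolated flats \cite{HK}. Let $\pi^s_r$ denote the $r$-th stable homotopy group of spheres.

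\begin{thm}\label{main}
Let $M$ be relatively hyperbolic of dimension $n$, and let $g\in\MET(M)$. Then
\begin{enumerate}
\item $\MET(M)$ has infinitely many path components if $n\geq6$;
\item $\pi_1(\MET(M),g)$ is not finitely generated if $n\geq7$;
\item for each odd prime $p$, $\pi_{2p-4}(\MET(M),g)$ is not finitely generated if $n\geq2p+4$;
\item for $k\geq1$, $\pi_k(\MET(M),g)$ is not finitely generated if $\pi^s_{k+1}\neq0$ and $n\geq3k+6$.
\end{enumerate}
More precisely, let $k\geq0$, $q\geq2$ and $n\geq2q+k+2$, and let $\nu\in\pi^s_{k+1}$ be the stable class of a map $S^{q+k+1}\to S^q$. There are maps
\[
\Phi_1,\Phi_2,\ldots:\ \pi_k(\MET(M),g)\longrightarrow\pi^s_{k+1},
\]
which are homomorphisms for $k\geq1$, and classes $\theta_1,\theta_2,\ldots$ with $\Phi_j(\theta_j)=\pm\nu$ and $\Phi_i(\theta_j)=0$ for $i\neq j$. Each $\theta_j$ is represented by a family of push-forwards of $g$ under diffeomorphisms supported in one compact set.
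\end{thm}

The metrics representing $\theta_j$ are isometric to $g$ and equal to $g$ near infinity. Hence the same conclusions hold for the spaces of negatively curved, pinched, or finite volume metrics, whenever $g$ belongs to them.

Burns and Katok \cite[Question 7.1]{BK} asked whether the negatively curved metrics on a closed manifold form a connected space. Farrell and Ontaneda \cite{FO10} showed that they do not if $n\geq10$. In \cite{FO15} they treated nonpositive curvature on closed manifolds with word hyperbolic fundamental group. Bustamante \cite{Bus} treated pinched metrics of finite volume which all agree outside compact sets. These papers find infinitely many components for $n\geq10$, a subgroup $(\Z/2)^\infty$ of $\pi_1$ for $n\geq14$, and a subgroup $(\Z/p)^\infty$ of $\pi_{2p-4}$ for $n>4p+2$. See \cite{BG,Niu} for related work in dimension four, and \cite{FJi} for moduli spaces of products with a torus.

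The method of \cite{FO10,FO15,Bus} compares the spheres at infinity of different metrics, and then applies pseudoisotopy theory. The comparison uses word hyperbolicity in the closed case and identical ends in the open case. For general nonpositively curved spaces it is known to fail \cite{CK}. We use neither the comparison nor pseudoisotopy theory. Our starting point is that, for a deck transformation $\beta\ne1$, the geodesic from $\beta x$ to $\beta^2x$ never passes through $x$. We count the times when it does pass through $x$ as one metric's geodesics are deformed to another's. The argument also applies to certain graph manifolds whose fundamental groups need not be relatively hyperbolic (Addendum \ref{graph}).

Several ideas are borrowed. Passing to the cover of a closed geodesic and pushing $g$ forward by diffeomorphisms of a tube comes from \cite{FO10}. The count is in the spirit of the parametrized fixed point theory of Geoghegan and Nicas \cite{GN}. The diffeomorphisms are the barbells of Budney and Gabai \cite{BG}, who pointed out that barbells with linked cuffs are related to the Hatcher--Wagoner classes. Lemma \ref{short} adapts a lemma of Karlsson \cite{Kar}.

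We do not settle the question for every nonpositively curved manifold, and we do not treat dimensions $4$ and $5$. For higher homotopy groups we detect quotients, where the earlier papers exhibit subgroups.

Section \ref{geo} shows that geodesics behave in the same way near infinity for all complete nonpositively curved metrics. Section \ref{hom} contains the proof of Theorem \ref{main}.

\section{Geodesics near infinity in nonpositively curved manifolds}\label{geo}
Fix a relatively hyperbolic $M$ and a metric $g\in\MET(M)$. Let $X$ be the universal cover and $\Gamma$ the group of deck transformations, which is torsion free. For $g'\in\MET(M)$, two points $x,y\in X$ are joined by a unique $g'$-geodesic $[x,y]_{g'}$. It is minimizing, and it depends continuously on $(g',x,y)$.

Give $\Gamma$ a left invariant word metric $d_\Gamma$, and put $|a|=d_\Gamma(1,a)$. We use the Bowditch compactification \cite{Bow} with the shortcut metric of Gerasimov and Potyagailo \cite{Ger,GP}.

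\begin{thm}\label{floyd}
There is a compact metric space $(\overline\Gamma,\rho)$, with $\overline\Gamma=\Gamma\sqcup\partial\Gamma$, in which the points of $\Gamma$ are isolated and to which the left action of $\Gamma$ extends, such that the following hold.
\begin{itemize}
\item[i)] There is $\lambda\in(0,1)$ with $\rho(a,a')\leq\lambda^{\min(|a|,|a'|)}$ whenever $d_\Gamma(a,a')=1$.
\item[ii)] Each coset $wP$, $P\in\mathcal P$, accumulates at exactly one point $\xi_{wP}\in\partial\Gamma$.
\item[iii)] Let $\beta$ be \emph{loxodromic}, that is, of infinite order and not conjugate into a member of $\mathcal P$. Then all nonzero powers of $\beta$ have the same two fixed points $\beta^\pm$ and no others. Neither is a point $\xi_{wP}$, and $\langle\beta\rangle$ acts cocompactly on $\overline\Gamma-\{\beta^\pm\}$.
\end{itemize}
\end{thm}

Since $\Gamma$ is torsion free and not cyclic, it contains infinitely many pairwise non-commensurable loxodromic elements $\beta_1,\beta_2,\ldots$, each generating its own maximal elementary subgroup \cite[Lemma 2.3]{Osin}. This means that
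\begin{equation}\label{mal}
w\beta_j^{\,r}w^{-1}=\beta_i^{\,s}\ \text{ with } r,s\neq0
\quad\Longrightarrow\quad i=j\ \text{ and }\ w\in\langle\beta_j\rangle .
\end{equation}

Write $M=M_0\cup(\partial M_0\times[0,\infty))$ with $M_0$ compact, and let $X_0$ be the preimage of $M_0$. Call the closures $B$ of the components of $X-X_0$ \emph{cusps}; no geometry is implied by this word. The stabilizer of a cusp $B$ preserves some coset $wP$. Choose these cosets equivariantly and put $\xi_B=\xi_{wP}$.

Let $D\subset X_0$ be a relatively compact set meeting each orbit in $X_0$ exactly once. Define the \emph{label} $\hat x\in\overline\Gamma$ of $x\in X$ by
\[
\hat x=a\ \text{ if } x\in aD,\qquad \hat x=\xi_B\ \text{ if } x\in B-X_0 .
\]
The labelling is equivariant. For $\xi\in\partial\Gamma$ we write $x_i\to\xi$ if $x_i$ leaves every compact subset of $X$ and $\hat x_i\to\xi$. Every sequence that leaves all compact sets has a subsequence converging in this sense.

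\begin{lemma}\label{cusp}
There are $C>0$ and $\mu\in[\lambda,1)$ such that $\rho(\hat x,\xi_B)\leq C\mu^{|\hat x|}$ for every cusp $B$ and every $x\in\partial B$.
\end{lemma}
\begin{proof}
By Theorem \ref{floyd} i), $d_\Gamma(a,a')\leq r$ implies $\rho(a,a')\leq C_r\lambda^{|a|}$. The labels of the points of $\partial B$ lie within a uniform distance of the coset $wP$. So it suffices to estimate $\rho(a,\xi_{wP})$ for $a\in wP$.

The group $P$ is infinite, finitely generated and undistorted \cite[Lemma 4.15]{DS}. Translating a bi-infinite geodesic of $P$, we find a sequence $(a_j)_{j\in\Z}$ in $wP$ with $a_0=a$ and
\[
|i-j|/L\leq d_\Gamma(a_i,a_j)\leq L|i-j|,
\]
where $L\geq1$ does not depend on $a$. Put $c=1/(4L^2)$. If $|a_i|$ and $|a_{-j}|$ were both less than $c|a|$ for some $i,j\geq0$, then $i\leq2Lc|a|$, and $|a|\leq|a_i|+Li<|a|$. So on one half of the sequence, say for $j\geq0$, we have $|a_j|\geq\max(c|a|,\,j/L-|a|)$. Since $a_j\to\xi_{wP}$,
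\[
\rho(a,\xi_{wP})\leq C_L\sum_{j\geq0}\lambda^{|a_j|}
\leq C_L\Big((2L|a|+1)\lambda^{c|a|}+\sum_{j>2L|a|}\lambda^{j/2L}\Big).
\]
The right side decays exponentially in $|a|$.
\end{proof}

\begin{lemma}\label{short}
Let $\mathcal K\subset\MET(M)$ be compact and let $\varepsilon>0$. There is a compact set $K\subset X$ such that, if $g'\in\mathcal K$ and $[x,y]_{g'}$ misses $K$, then $\rho(\hat x,\hat y)<\varepsilon$.
\end{lemma}
\begin{proof}
Fix $o\in D$. The metrics in $\mathcal K$ are uniformly equivalent on a compact neighborhood of $M_0$. So there are $C,\delta>0$ such that, for $g'\in\mathcal K$ and $z,z'\in X_0$,
\begin{equation}\label{unif}
d_{g'}(o,z)\leq C(|\hat z|+1),\qquad\text{and}\qquad
d_{g'}(z,z')\leq\delta\ \Longrightarrow\ d_\Gamma(\hat z,\hat z')\leq C .
\end{equation}
From now on $C$ denotes various constants depending only on $\mathcal K$.

Let $K$ be the union of the sets $a\overline D$ with $|a|<R$. Let $\gamma$ be a unit speed parametrization of a segment $[x,y]_{g'}$ missing $K$, and put $J=\gamma^{-1}(X_0)$. If $J$ is empty, then $x$ and $y$ have the same label.

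Otherwise let $t_0=\min J$. Given $t_i<\max J$, let $t_{i+1}$ be the largest element of $J\cap(t_i,t_i+\delta]$ if this set is nonempty, and the next element of $J$ if it is empty. Then $t_{i+2}>t_i+\delta$, so the process stops at $\max J$. Put $z_i=\gamma(t_i)$. Two consecutive points $z_i,z_{i+1}$ are either within distance $\delta$, or lie on the boundary of the same cusp. By \eqref{unif} and Lemma \ref{cusp}, in both cases
\[
\rho(\hat z_i,\hat z_{i+1})\leq C\big(\mu^{|\hat z_i|}+\mu^{|\hat z_{i+1}|}\big).
\]
If $x\neq z_0$, then $\hat x=\xi_B$ for a cusp with $z_0\in\partial B$, so $\rho(\hat x,\hat z_0)\leq C\mu^{|\hat z_0|}$. The same applies at $y$.

The points $z_i$ with $|\hat z_i|=r$ lie in a $g'$-ball of radius $C(r+1)$. Because $\gamma$ is minimizing, their parameters lie in an interval of twice that length. Hence there are at most $C(r+1)$ of them, and there are none for $r<R$. Therefore
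\[
\rho(\hat x,\hat y)\leq C\sum_{r\geq R}(r+1)\mu^r,
\]
which is less than $\varepsilon$ for large $R$.
\end{proof}

\begin{rmk}
The constants in Lemma \ref{short} depend only on the metrics near $M_0$. This is why no condition on the ends is needed.
\end{rmk}

\begin{propo}\label{limits}
Let the metrics $g_i$ lie in a compact subset of $\MET(M)$, and let $z_i\in[x_i,y_i]_{g_i}$. If $z_i\to\xi$, then a subsequence of $(x_i)$ or of $(y_i)$ converges to $\xi$.
\end{propo}
\begin{proof}
Suppose that $[x_i,z_i]_{g_i}$ and $[z_i,y_i]_{g_i}$ both meet a fixed compact set for infinitely many $i$. For those $i$, the point $z_i$ lies on a $g_i$-geodesic with endpoints in that set. By continuity of geodesics these points stay in a compact set, which is absurd. So, along a subsequence, one of the two segments leaves every compact set. Now apply Lemma \ref{short}.
\end{proof}

For the rest of this section, $\beta$ is one of the elements $\beta_i$, and $V=X/\langle\beta\rangle$. By Theorem \ref{floyd} iii), a sequence that leaves every compact subset of $V$ has a subsequence with lifts $x_i\to\xi$, where $\xi\neq\beta^\pm$.

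\begin{coro}\label{model}
Assume $n\geq4$. There are a closed tubular neighborhood $U$ of an embedded loop in the interior of $M_0$ representing $\beta$, and a diffeomorphism $X\cong\R^n$, such that
\begin{itemize}
\item[i)] $\beta(x)=\sigma x+e$, where $e$ is a unit vector and $\sigma$ is the identity or a reflection fixing $e$;
\item[ii)] the closed unit neighborhood $\widetilde U$ of the line $\R e$ is a component of the preimage of $U$.
\end{itemize}
\end{coro}
\begin{proof}
The function $d_g(x,\beta x)$ is proper on $V$. Otherwise it would be bounded on a sequence $x_i\to\xi\neq\beta^\pm$. The segments $[x_i,\beta x_i]_g$ would then leave every compact set, and Lemma \ref{short} would give $\beta\xi=\xi$.

So this function attains its minimum, and $\beta$ has an axis. The normal exponential map identifies $V$ with a vector bundle over a circle. Choose any embedded loop representing $\beta$ in the interior of $M_0$. Its closed lift to $V$ is homotopic to the zero section, hence isotopic to it. Isotopy extension and uniqueness of tubular neighborhoods finish the proof.
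\end{proof}

For $g'\in\MET(M)$, let $c^{g'}(x,t)$, $0\leq t\leq1$, be the constant speed $g'$-geodesic from $\beta x$ to $\beta^2x$.

\begin{lemma}\label{free}
$c^{g'}(x,t)\neq x$ for all $x$ and $t$.
\end{lemma}
\begin{proof}
Suppose that $x\in[\beta x,\beta^2x]_{g'}$, and put $\ell_N=d_{g'}(x,\beta^Nx)$. The distance from $\beta^Nx$ is a convex function, so $\ell_N\leq\max(\ell_{N-1},\ell_{N-2})$. Then the sequence $\ell_N$ is bounded, which contradicts the discreteness of the orbit.
\end{proof}

Let $S$ be a compact metric space. We consider continuous maps $Q:S\times X\times[0,1]\to X$ and $H:S\times X\to X$ that commute with $\beta$.

Call $Q$ \emph{admissible} if, whenever $x_i\to\xi\neq\beta^\pm$ and $Q(s_i,x_i,t_i)\to\xi'$, we have $\xi'\in\{\beta\xi,\beta^2\xi\}$. This property is preserved by changes of parameter space and by concatenation of families.

Call $H$ \emph{bounded} if each $H_s$ is the identity outside $X_0$, maps $X_0$ into itself, and changes the labels of points of $X_0$ by a uniformly bounded amount in $d_\Gamma$.

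\begin{propo}\label{adm}
\begin{itemize}
\item[(A1)] For compact $\mathcal K\subset\MET(M)$, the family $c^{g'}$, $g'\in\mathcal K$, is admissible.
\item[(A2)] If $Q$ and $Q'$ are admissible, so is the homotopy from $Q$ to $Q'$ along $g$-geodesics.
\item[(A3)] If $Q$ is admissible and $H,H'$ are bounded, then $H_s(Q(s,H'_s(x),t))$ is admissible.
\item[(A4)] If $Q$ is admissible, the points $x$ with $Q(s,x,t)=x$ for some $(s,t)$ lie over a compact subset of $V$.
\end{itemize}
\end{propo}
\begin{proof}
(A1) and (A2) follow from Proposition \ref{limits}. For a bounded family, Theorem \ref{floyd} i) shows that $x_i\to\xi$ if and only if $H_{s_i}(x_i)\to\xi$. This gives (A3). If (A4) failed, there would be points $x_i\to\xi\neq\beta^\pm$ with $Q(s_i,x_i,t_i)=x_i$. Then $\xi$ would be fixed by $\beta$ or by $\beta^2$, contrary to Theorem \ref{floyd} iii).
\end{proof}

\section{Homotopy groups of $\MET(M)$}\label{hom}
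We first recall two facts from differential topology.

Let $Y\subset\R^{m+r}$ be a codimension zero submanifold, possibly with corners. Let $\zeta:Y\to\R^m$ be a continuous map whose zero set is compact and lies in the interior of $Y$. After a small perturbation the zero set is a closed framed $r$-manifold, which defines $[\zeta]\in\pi^s_r$.

This class depends only on the germ of $\zeta$ along its zero set. It is invariant under homotopies whose zeros stay in a compact subset of the interior. A linear automorphism of $\R^m$, or a change of coordinates on a contractible domain, changes it at most by a sign. Variables can be eliminated: the maps $(y,y')\mapsto(y'-\phi(y),\psi(y,y'))$ and $y\mapsto\psi(y,\phi(y))$ have the same class up to sign.

The second fact concerns the \emph{barbell}
\[
\B=(S^a\times D^{n-a})\,\natural\,(S^b\times D^{n-b}),\qquad 3\leq a\leq b\leq n-3,\qquad k=a+b-n\geq0 .
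\]
Its \emph{cocores} are $D_1=\{*\}\times D^{n-a}$ and $D_2=\{*\}\times D^{n-b}$. Its \emph{mid-ball} $\Delta\cong D^{n-1}$ is the disk separating the two summands. Let $I^k$ be the unit cube; $I^0$ is a point.

\begin{thm}[Budney--Gabai {\cite[Section 2]{BG}}]\label{barbell}
There is a smooth family $f_s$, $s\in I^k$, of diffeomorphisms of $\B$, equal to the identity near $\partial\B$ and for $s\in\partial I^k$, such that the map $I^k\times D_1\to\B$, $(s,x)\mapsto f_s(x)$, has intersection number $\pm1$ with $D_2$.
\end{thm}

The following consequence is also observed in \cite{BG}.

\begin{lemma}\label{link}
Identify $\Delta$ with a round ball, and let $v$ be a unit vector. The algebraic number of triples $(s,x,r)$ with $r>0$, $x\in\Delta$, $x+rv\in\Delta$, $f_s(x)\in D_2$ and $f_s(x+rv)\in D_1$ is $\pm1$.
\end{lemma}
\begin{proof}
The sets $Y_i=\{(s,x):f_s(x)\in D_i\}$ are disjoint cooriented submanifolds of $I^k\times\B$. We may assume that they meet the ball $I^k\times\Delta$ transversally, in closed submanifolds $\Sigma_i$ of its interior. The number in the statement is the linking number of $\Sigma_1$ and $\Sigma_2$. So it equals $\pm R\cdot Y_1$, where $R$ is a chain in that ball bounded by $\Sigma_2$.

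The chain $R$ and the part of $Y_2$ on the $D_1$-side of $\Delta$ together form an $a$-cycle $Z$. We have $Z\cdot Y_1=\pm R\cdot Y_1$, and $Z\cdot(I^k\times D_1)=\pm1$ by Theorem \ref{barbell}. The map $H_a(\partial\B)\to H_a(\B)$ is onto, so $Z$ is homologous to a cycle in $I^k\times\partial\B$. Near that set, $Y_1$ and $I^k\times D_1$ coincide. Hence the two intersection numbers agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Items 1--4 follow from the last part of the statement. For item 1, take the Hopf map $S^3\to S^2$. For item 2, take $\eta^2:S^4\to S^2$. For item 3, take $\alpha_1:S^{2p}\to S^3$. For item 4, take $q=k+2$ and use the Freudenthal theorem. For $k\geq1$ the image of $(\Phi_1,\Phi_2,\ldots)$ is then an infinite abelian group of finite exponent, so $\pi_k$ is not finitely generated. We now prove the last part.

\medskip
\emph{The invariants.} Let $\beta=\beta_i$, and identify $X$ with $\R^n$ as in Corollary \ref{model}. Define the height $h(x)=\langle x,e\rangle$, and let $\Pi$ be the hyperplane $\{h=1/2\}$. It maps properly to $V$.

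A \emph{pair} over a compact space $S$ consists of a continuous map $P:S\times X\to X$ and an admissible family $Q$ such that
\begin{itemize}
\item $P$ commutes with $\beta$, and $P(s,x)=x$ unless $x$ lies over a fixed compact subset of $V$;
\item $Q(s,x,0)=\beta P(s,x)$ and $Q(s,x,1)=\beta^2P(s,x)$.
\end{itemize}
The pair is \emph{free} if $Q(s,x,t)\neq P(s,x)$ everywhere. Put $c=c^g$, and call $(\mathrm{id},c)$ the \emph{base pair}. It is free by Lemma \ref{free}. By (A2), two pairs over $S$ are joined by a homotopy of pairs along $g$-geodesics, which is constant wherever they agree.

Let $\mathcal A$ be a free pair over $I^k$ which is the base pair over $\partial I^k$. Choose a homotopy of pairs $(P_u,Q_u)$, $0\leq u\leq1$, from the base pair to $\mathcal A$, constant over $\partial I^k$. Consider
\[
\zeta:I^k\times[0,1]\times\Pi\times[0,1]\to\R^n,\qquad \zeta(s,u,x,t)=Q_u(s,x,t)-P_u(s,x).
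\]
Its zero set is compact by (A4). There are no zeros on the boundary, because the pairs there are free and $\beta,\beta^2$ have no fixed points. The domain has dimension $n+k+1$, so we obtain
\[
\Phi(\mathcal A)=[\zeta]\in\pi^s_{k+1}.
\]
This class does not depend on the homotopy, since two choices are themselves joined along $g$-geodesics. It does not change when $\mathcal A$ is deformed through free pairs relative to $\partial I^k$, since that adds no zeros. For $k\geq1$ it is additive under concatenation.

Given a family of metrics $g_s$, $s\in I^k$, equal to $g$ on $\partial I^k$, put
\[
\Phi_i([g_s])=\Phi(\mathrm{id},c^{g_s}).
\]
By (A1) and Lemma \ref{free}, this is well defined on $\pi_k(\MET(M),g)$. It is a homomorphism for $k\geq1$.

\medskip
\emph{The classes.} Now let $\beta=\beta_j$, with its own coordinates and its tube $U$ from Corollary \ref{model}. Put
\[
a=q+k+1,\qquad b=n-q-1 .
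\]
Then $a+b=n+k$, and the hypothesis $n\geq2q+k+2$ says that $a\leq b$. Write $\R^n=\R^{q+1}\times\R^b$ with $e\in\R^{q+1}$.

Let $G:S^a\to S^q$ be a smooth map representing $\nu$, with $\pm e$ as regular values. Regard $S^a$ as the unit sphere in $\R\times\R^a$, with $\R^a\subset\R^b$. Let $S_1$ be the image of the embedding
\[
(w_0,w')\longmapsto\big((2+w_0)\,G(w_0,w'),\ w'\big).
\]
This is the graph of $G$ inside $S^q\times(0,\infty)\times\R^b$. Its normal bundle is the sum of $G^*TS^q$ and a trivial bundle of rank $b+1-a\geq1$, and so is trivial.

Choose a unit vector $e'\in\R^{q+1}$ orthogonal to $e$. Let $S_2$ be the boundary of a smooth convex body in $\R e'\times\R^b$, chosen so that it meets the region $\{(y,y'):|y|\leq4,\ |y'|\leq2\}$ exactly in the disk $\{0\}\times\{|y'|\leq2\}$.

Two points $z\in S_1$ and $z'\in S_2$ differ by a multiple of $e$ only if $z'$ lies in the interior of this disk and $z$ corresponds to a point of $G^{-1}(\pm e)$. Choose open disks $O_1\subset S_1$ and $O_2\subset S_2$, with closures smaller than the spheres, containing all such points. Consider
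\begin{equation}\label{align}
O_1\times O_2\times(0,\infty)\to\R^n,\qquad(z,z',\tau)\mapsto z'-z-\tau e .
\end{equation}
Eliminating $z'$ leaves the equation $(2+w_0)G(w)+\tau e=0$. Eliminating $\tau$ leaves $G(w)=-e$. So \eqref{align} has class $\pm\nu$.

Put $\delta=1/10$, and shrink the link $S_1\sqcup S_2$ by a homothety into the ball of radius $\delta/2$ about the origin. Join a point of $S_1-\overline O_1$ to a point of $\beta(S_2-\overline O_2)$ by an arc in the interior of $\widetilde U$. We take $h$ increasing along the arc, and the arc parallel to $e$ near $\Pi$. Consider the two sets
\[
S_1\cup(\text{arc}\cap\{h\leq2\delta\})\qquad\text{and}\qquad S_2\cup\beta^{-1}(\text{arc}\cap\{h\geq1-2\delta\}).
\]
Since $a,b\leq n-3$, general position lets us assume that the projections of these sets to $e^\perp$ meet only where those of $S_1$ and $S_2$ do.

A thin neighborhood $\B$ of $S_1\cup\text{arc}\cup\beta S_2$ is a barbell. It lies in $\{-\delta\leq h\leq1+\delta\}$, it is disjoint from its translates by powers of $\beta$, and $\Delta=\B\cap\Pi$ is a round mid-ball. Put
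\[
A=\B\cap\{h\leq\delta\},\qquad A'=\beta^{-1}\B\cap\{h\geq-\delta\}.
\]
These disjoint compact sets contain the unions of cocores $N_1=O_1\times D^{n-a}$ and $N_2=O_2\times D^{n-b}$, respectively. If $\B$ is thin enough, then
\begin{equation}\label{vert}
\{(z,z')\in A\times A':z'-z\in\R e\}\ \text{ is a compact subset of }N_1\times N_2 .
\end{equation}

The barbell projects injectively into $U$. Extend the diffeomorphisms $f_s$ of Theorem \ref{barbell} to $M$ by the identity, and let $\theta_j$ be the class of the family $g_s=(f_s)_*g$. It remains to prove the following.

\begin{claim}
$\Phi_i(\theta_j)=0$ for $i\neq j$, and $\Phi_j(\theta_j)=\pm\nu$.
\end{claim}

\emph{Step 1: discarding the other lifts.} Let $\tilde f_s$ be the lift of $f_s$ supported in the translates of $\B$. It commutes with $\Gamma$. Let $F_s$ be equal to $\tilde f_s$ on $\widetilde U$ and to the identity elsewhere.

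The preimage of $U$ is the disjoint union of the tubes $w\widetilde U$. By \eqref{mal}, the group $\langle\beta_i\rangle$ permutes these tubes freely, except that it preserves $\widetilde U$ when $i=j$.

The Alexander trick $x\mapsto\tau F_s(x/\tau)$, $0\leq\tau\leq1$, deforms $F_s$ to the identity. It does so through homeomorphisms that are supported in $\widetilde U$ and move points a bounded distance. Transport this deformation to one tube in each free orbit, and then to the whole orbit by the powers of $\beta_i$. We get a bounded family of homeomorphisms commuting with $\beta_i$, with bounded inverses. It begins at $\tilde f_s$. It ends at the identity if $i\neq j$, and at $F_s$ if $i=j$.

We have $c^{g_s}=\tilde f_s\,c\,\tilde f_s^{-1}$, where $c$ is regarded as a family of self-maps of $X$ indexed by $t$. By (A3), conjugating $c$ by the family just constructed gives a deformation through free pairs. Hence $\Phi_i(\theta_j)=0$ for $i\neq j$, and
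\[
\Phi_j(\theta_j)=\Phi(\mathrm{id},F_scF_s^{-1}).
\]

\emph{Step 2: a formula in $\R^n$.} Put $F_{s,u}=(1-u)\,\mathrm{id}+uF_s$. These maps commute with $\beta$, send $\widetilde U$ into itself, and are the identity outside $\widetilde U$. They form a bounded family.

The free pairs $(F_{s,u},\,F_scF_s^{-1}F_{s,u})$ join $(\mathrm{id},F_scF_s^{-1})$ to $(F_s,F_sc)$. The pairs $(F_{s,u},F_{s,u}c)$ join the base pair to $(F_s,F_sc)$. Therefore $\Phi_j(\theta_j)$ is the class of
\begin{equation}\label{zeta}
F_{s,u}(y)-F_{s,u}(x)=(1-u)(y-x)+u\big(F_s(y)-F_s(x)\big),\qquad y=c(x,t),\quad x\in\Pi .
\end{equation}

We may replace $c$ here by any continuous family of paths $y(x,t)$, $x\in\Pi$, from $\beta x$ to $\beta^2x$ with $y(x,t)\neq x$. Indeed, any two such families are homotopic through such families, because $\Pi$ is contractible and $\R^n-\{0\}$ is simply connected. During the homotopy \eqref{zeta} has no zeros on the boundary. It has none with $x\notin\widetilde U$ either, since then $x$ is its own only preimage under $F_{s,u}$.

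Choose a unit vector $v\perp e$ fixed by $\sigma$, and put $R=|x|+2$. We use the following path.
\begin{itemize}
\item It first follows $\beta(x+rv)$ for $0\leq r\leq R$.
\item It then goes straight to $\beta^2(x+Rv)$, staying outside $\widetilde U$.
\item It finally returns to $\beta^2x$ along $\beta^2(x+rv)$.
\end{itemize}

\emph{Step 3: locating the zeros.} Along this path $h(y-x)\geq1$. Deform the vector $y-x$ in the first term of \eqref{zeta} linearly to $e$. At any zero during this deformation we have $0<u<1$ and $h(F_s(y))<h(F_s(x))$.

The heights are as follows.
\begin{itemize}
\item If $x\in\Delta$ then $h(F_s(x))\leq1+\delta$. Otherwise $h(F_s(x))=1/2$.
\item If $y\in\beta\Delta$ then $h(F_s(y))\geq1-\delta$. For every other point $y$ of the path, $h(F_s(y))\geq3/2$.
\end{itemize}
So at a zero $x\in\Delta$ and $y=\beta(x+rv)$ with $x+rv\in\Delta$. Moreover
\[
z=F_s(x+rv)\in A\qquad\text{and}\qquad z'=\beta^{-1}F_s(x)\in A' .
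\]
In particular $r>0$ and $s\notin\partial I^k$. The zeros thus stay in a compact part of the interior, and the deformation does not change the class.

Use $r$ and $\tau=(1-u)/u$ as coordinates in place of $t$ and $u$. We have $F_s(y)-F_s(x)=\sigma(z-z')$ and $\sigma e=e$. So the deformed map is a positive multiple of $-\sigma(z'-z-\tau e)$. By \eqref{vert}, every zero has $(z,z')\in N_1\times N_2$.

Treat $z$ and $z'$ as new variables, and let
\[
Y=\{(s,x,r):\ s\in I^k,\ r\geq0,\ x\in\Delta,\ x+rv\in\Delta\}.
\]
Then $\pm\Phi_j(\theta_j)$ is the class of the map on $Y\times N_1\times N_2\times(0,\infty)$ with components
\[
z'-z-\tau e\qquad\text{and}\qquad\Theta=\big(z-F_s(x+rv),\ z'-\beta^{-1}F_s(x)\big).
\]

\emph{Step 4: the computation.} Write $z=(w,p)\in O_1\times D^{n-a}$ and $z'=(w',p')\in O_2\times D^{n-b}$. For fixed $(w,w')$, the map $\Theta$ goes from $Y\times D^{n-a}\times D^{n-b}$ to $\R^{2n}$. The source is a ball of dimension $k+n+(n-a)+(n-b)=2n$.

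This map has no zeros on the boundary of the ball. Suppose that $\Theta=0$. Then $F_s$ moves $x$ from height $1/2$ to height at least $1-\delta$, and it moves $x+rv$ from height $1/2$ to height at most $\delta$. Hence $r\neq0$ and $s\notin\partial I^k$. Also none of the points $x$, $x+rv$, $z$, $\beta z'$ lies on $\partial\B$, which $F_s$ fixes pointwise.

The zeros of $\Theta$ are the triples counted in Lemma \ref{link}. So its degree is $\pm1$.

Now contract $(w,w')$ to a point of $O_1\times O_2$ in the component $\Theta$, leaving the first component unchanged. The common zeros stay in a compact part of the interior. The component $\Theta$ keeps $(s,x,r,p,p')$ away from the boundary. By \eqref{vert}, the first component confines $(w,w',\tau)$ to a compact subset of $O_1\times O_2\times(0,\infty)$.

After the contraction, $\Theta$ is a map of degree $\pm1$ on the $2n$-ball, independent of $(w,w')$. We can deform it, without creating zeros on the boundary, to a map with a single nondegenerate zero, located at $p=p'=0$. Eliminating the variables $(s,x,r,p,p')$ leaves the map \eqref{align}, whose class is $\pm\nu$. This proves the claim, and with it the theorem.
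\end{proof}

The proof applies to some closed manifolds whose fundamental groups need not be relatively hyperbolic, such as nonpositively curved irreducible graph manifolds in the sense of \cite{FLS}.

\begin{add}\label{graph}
Let $(M,g)$ be a closed nonpositively curved manifold containing a closed, embedded, two-sided, flat, totally geodesic hypersurface. Suppose that $\pi_1M$ acts acylindrically on the dual tree: for some $k_0$, only the identity fixes a segment of $k_0$ edges. Then all the conclusions of Theorem \ref{main} hold for $(M,g)$.
\end{add}
\begin{proof}
Here $X_0=X$, and every nontrivial deck transformation has an axis. So Corollary \ref{model} and Lemma \ref{free} remain valid. We need elements $\beta_i$ satisfying \eqref{mal}, and for each of them a notion of admissible family satisfying (A1)--(A4). Call the lifts of the hypersurface \emph{walls}.

The group $\Gamma$ is finitely generated and acts cocompactly on an unbounded tree, so it contains a hyperbolic element $\alpha$. The stabilizer of the axis of a hyperbolic element acts faithfully on that line. Being torsion free, it is infinite cyclic. Distinct axes of hyperbolic elements with translation lengths $l,l'$ share fewer than $l+l'+k_0$ edges. Otherwise a commutator would fix $k_0$ consecutive edges, and the elements would commute.

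Choose $\alpha'$ outside the stabilizer of the axis of $\alpha$. For large $N$ the element $\alpha^N\alpha'\alpha^N$ is hyperbolic. Its axis differs from that of $\alpha$, and shares with it a segment whose length tends to infinity. So the generators of the stabilizers of these axes have unbounded translation lengths. Choose $\beta_1,\beta_2,\ldots$ among them, with distinct translation lengths greater than $k_0$. They satisfy \eqref{mal}.

Let $\beta$ be one of these elements, with translation length $l$. Let $W_m$, $m\in\Z$, be the consecutive walls along its axis, so that $\beta W_m=W_{m+l}$. Let $E_m$ be the closed half-space bounded by $W_m$ which contains $W_{m+1}$. Call $Q$ admissible if for every $r$ there is $C$ such that, for all $m$,
\[
d_g(x,E_m)\leq r\quad\Longrightarrow\quad d_g(Q(s,x,t),E_{m+l})\leq C .
\]
Then (A2) follows from the convexity of the half-spaces, and (A3) is immediate.

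For (A4), suppose that $Q(s,x,t)=x$. Translating by a power of $\beta$, we may assume that $x\in E_m-E_{m+1}$ with $0\leq m<l$. Then $x$ is within distance $C$ of both $W_{m+1}$ and $W_{m+l}$. The stabilizers of these walls act cocompactly on them and intersect trivially. So $x$ lies in a fixed compact set.

For (A1), let $E$ be a half-space bounded by a wall $W$. Let $\Lambda\cong\Z^{n-1}$ have finite index in the stabilizer of $W$ and act on $W$ by translations. For each $C$, the convex set of points moved at most $C$ by a fixed basis of $\Lambda$ stays a bounded distance from $W$. Otherwise it would contain a ray normal to $W$. That ray would lie in the minimal set of $\Lambda$, so one side of $W$ would be a Euclidean half-space. Then $\Lambda$ would preserve the infinitely many walls on that side, contrary to acylindricity.

The metrics $g'$ in a compact family are uniformly equivalent to $g$. By the flat torus theorem \cite[II.7.1]{BH}, each has a $\Lambda$-invariant flat totally geodesic hyperplane $W'$. By the previous paragraph, $W'$ is at uniformly bounded Hausdorff distance from $W$. Hence one of the two half-spaces bounded by $W'$ is at uniformly bounded Hausdorff distance from $E$. Its $g'$-neighborhoods are $g'$-convex. So a $g'$-geodesic with endpoints within distance $r$ of $E$ stays within a uniform distance of $E$. Taking $E=E_{m+l}$ gives (A1).
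\end{proof}

\end{document}
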